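\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\conj}{\overline}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Hulls and inner parallel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nemirovski, Reppekus and Shcherbina proved that a domain with $C^1$
boundary and holomorphically or meromorphically convex closure in a Stein
manifold can be moved by a small isotopy onto a smoothly bounded strictly
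pseudoconvex subdomain whose closure is convex in the same sense.
We give a short proof. The subdomain is cut out by a single convolution
of the logarithm of the boundary distance, and its convexity comes from
the Oka--Weil theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K\subset\C^n$ be compact and write $\|f\|_K=\max_K|f|$.
One calls $K$ {\it polynomially convex\/} if for each $p\notin K$ some
polynomial $f$ satisfies $|f(p)|>\|f\|_K$. One calls it
{\it rationally convex\/} if for each $p\notin K$ some rational function
$f$, regular on~$K$, either satisfies this inequality or fails to be
regular at~$p$.

When $K$ is the closure of a strictly pseudoconvex domain, its topology
can be studied by symplectic methods, see~\cite{CE,MT,NS}.
Nemirovski, Reppekus and Shcherbina~\cite{NRS} showed that sets with
$C^1$ boundary can be reduced to this case.

\begin{mainthm}[\cite{NRS}]
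\label{thmA}
Let $K\subset\C^n$ be a connected compact set with $C^1$ boundary.
If $K$ is polynomially {\rm (}rationally\/{\rm )} convex, then an ambient
isotopy takes it to the polynomially {\rm (}rationally\/{\rm )} convex
closure of a strictly pseudoconvex domain with smooth boundary.
\end{mainthm}

Their full result~\cite[Theorem~5.11]{NRS} covers holomorphically and
meromorphically convex sets in all Stein manifolds and provides an
arbitrarily small isotopy. We prove it in that generality as
Theorem~\ref{main}.

The proof in~\cite{NRS} builds a $C^1$ defining function by Richberg's
patching scheme, with gradient estimates up to the boundary.
Convexity of its sublevel sets is derived from local maximum principles
on hulls. In the meromorphic case, the principle is proved there from
either a theorem of Duval--Sibony type or Rossi's theorem on uniform
algebras. To keep the hulls away from the boundary, the proof also uses
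Mergelyan-type approximation of plurisubharmonic functions and
hyperconvexity; in $\C^n$, a translation argument of
Izzo~\cite[Remark~5.9]{NRS} replaces these last two ingredients.

We use none of these tools. Our proof rests on two observations
about the distance $\delta$ to the complement of~$K$.

The first is that both kinds of convexity survive two operations:
taking intersections, and cutting by an inequality $u\le c$ with $u$
continuous and plurisubharmonic near the set. Cutting $K$ by the distance
functions of its Stein neighbourhoods and intersecting the results shows
that the {\it inner parallel sets\/} $K_\eps=\{\delta\ge\eps\}$ inherit
the convexity of~$K$. No boundary regularity is involved, and the
holomorphic and meromorphic cases are treated together.

The second is that the theorem asks for only one hypersurface, so
$-\log\delta$ has to be smoothed at only one scale. In $\C^n$, our domain
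is
$$
\bigl\{z\in K_\eps \bigm|
(-\log\delta)\star\chi_{\eps^2}(z)+\eps|z|^2<-\log 2\eps\bigr\},
$$
where $\chi_{\eps^2}$ is a mollifier of radius $\eps^2$ and $\eps$ is small.
Its closure is one more cut of $K_\eps$. The gradient of the convolution
is a weighted average of nearby normals to $\p K$, so the new boundary is
a $C^1$-small graph over the old one.

The individual ingredients are classical. Lemma~\ref{oka-weil} is a form
of the Oka--Weil theorem, due in the meromorphic case to
Hirschowitz~\cite[Theorem~2]{Hi}, see also~\cite[\S 2]{BS}.
Controlling hulls by boundary distances goes back to Cartan and
Thullen~\cite{CT}. We follow~\cite{DF} and~\cite{NRS} in passing to
Euclidean space by a holomorphic retraction, and~\cite{NRS} in using
$-\log\delta$ and the almost everywhere formula for its gradient.
Mollified distances and transverse flows are standard means of
approximating rough domains, see~\cite{BZ,Li,Ve}; a convolution at one
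scale is used for $\C$-convex domains in~\cite{Gup}.

The longer route of~\cite{NRS} also yields results that we do not recover,
among them the $C^1$ defining function, the local maximum principle on
meromorphic hulls, and Theorems~B and~C of that paper.

\subsection*{Conventions}
Complex manifolds are connected and of positive dimension, but their open
subsets need not be connected unless they are called domains.
We write `smooth' for $C^\infty$ and `psh' for plurisubharmonic.
Gradients and the scalar product $\langle\cdot,\cdot\rangle$ are those of
$\C^N=\R^{2N}$.

\subsection*{AI declaration}
This note was written by an AI system.

\section{Convex sets and their inner parallel sets}

\subsection{Definitions and classical facts}
Let $M$ be a Stein manifold and $K\subset M$ a compact subset.
In the {\it holomorphic case}, put $\cA(K)=\OO(M)$. In the
{\it meromorphic case}, let $\cA(K)$ be the algebra of meromorphic
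functions on $M$ that are regular, i.e.\ holomorphic, at every point
of~$K$. One of the two cases is fixed throughout.

A function $f\in\cA(K)$ {\it separates\/} a point $p$ from $K$ if either
$f$ is not regular at $p$ or $|f(p)|>\|f\|_K$. We call $K$
{\it $\cA$-convex\/} if every point of $M-K$ can be separated from it.
This is holomorphic or meromorphic convexity as defined
in~\cite[\S 1]{NRS}. A function that separates $p$ from $K$ also separates
it from every compact subset of~$K$. Hence,
{\it any intersection of $\cA$-convex sets is $\cA$-convex}.

We shall use the following textbook results.

\begin{enumerate}
\item[(a)] $M$ embeds as a closed complex submanifold of some
$\C^N$~\cite[Theorem~5.3.9]{H}. There are then a Stein open set
$W\subseteq\C^N$ containing $M$ and a holomorphic retraction
$\pi:W\to M$, see~\cite{DG} and~\cite[\S 3.3]{For}.

\item[(b)] The global sections of a holomorphic line bundle on $M$ have
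no common zero. Every holomorphic function on a closed complex submanifold
of a polydisc extends holomorphically to the polydisc.
(These are cases of Cartan's Theorems A and~B, see~\cite[Chapter~VII]{H}.)

\item[(c)] If $G\subsetneq\C^N$ is a Stein open set, then
$-\log\dist(\cdot\,,\C^N-G)$ is psh on~$G$, see~\cite[\S 2.6]{H}.

\item[(d)] Let $u$ be a continuous psh function on a Stein open set
$G\subseteq\C^N$, let $L\subset G$ be compact, and let $p\in G$ satisfy
$u(p)>\max_L u$. Then $|g(p)|>\|g\|_L$ for some $g\in\OO(G)$,
see~\cite[Theorem~4.3.4]{H}.
\end{enumerate}

Fix $M\subseteq W\subseteq\C^N$ and $\pi$ as in~(a). For $M=\C^n$, one can
take $W=\C^n$ and $\pi=\mathrm{id}$. If $V\subseteq M$ is a Stein open set,
then so is $\pi^{-1}(V)$, since it is biholomorphic to the closed
submanifold $\{(z,v)\mid \pi(z)=v\}$ of $W\times V$.

\subsection{Cutting by psh functions}
We include the usual polyhedron proof of the Oka--Weil theorem in the form
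that we need.

\begin{lem}
\label{oka-weil}
Every neighbourhood $U$ of an $\cA$-convex set $K$ contains a Stein open
set $V\supset K$ such that each $g\in\OO(V)$ is a locally uniform limit
of functions from $\cA(K)$ that are regular on~$V$.
\end{lem}

\begin{proof}
We may take $U$ open and relatively compact. For each $p\in\p U$, we choose
finitely many functions in $\cA(K)$ such that the maximum of their moduli
defines a continuous map $\mu_p:\conj U\to[0,+\infty]$ with
$$
\mu_p<1 \text{ on } K,\qquad \mu_p(p)>1,
$$
and all of them are regular wherever $\mu_p$ is finite.

In the holomorphic case, a constant multiple of one separating function
will do. In the meromorphic case, let $f$ separate $p$ from~$K$.
Replacing $f$ by $1/(f-f(p))$ if necessary, we may assume that $f$ is not
regular at~$p$. Its polar divisor is the divisor of a holomorphic section
$\tau$ of a line bundle, and $\tau$ vanishes at $p$ but nowhere on~$K$.
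By~(b), this bundle has sections $\sigma_1,\dots,\sigma_k$ with no common
zero on~$\conj U$. Scale them so that $|\sigma_i/\tau|<1$ on~$K$.
The functions $\sigma_i/\tau$ are as required, because
$\max_i|\sigma_i/\tau|$ tends to $+\infty$ at every zero of $\tau$
in~$\conj U$.

Finitely many of the sets $\{\mu_p>1\}$ cover $\p U$. Let $f_1,\dots,f_m$
consist of the corresponding functions and of the coordinates of $\C^N$,
scaled to have modulus less than $1$ on~$K$. Then $\mu=\max_j|f_j|$ is
a continuous map $\conj U\to[0,+\infty]$ with $\mu<1$ on $K$ and $\mu>1$
on~$\p U$. Put $V=\{\mu<1\}$. For $t<1$, the set $\{\mu\le t\}$ is a compact
subset of~$V$, so $F=(f_1,\dots,f_m)$ maps $V$ properly to the unit
polydisc. It is an embedding because the coordinates are among
its components. Thus $V$ is Stein, and by~(b) every $g\in\OO(V)$ equals
$\tilde g\circ F$ with $\tilde g$ holomorphic on the polydisc.
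The Taylor polynomials of $\tilde g$, composed with $F$, converge to $g$
locally uniformly.
\end{proof}

\begin{lem}
\label{cut}
If $K$ is $\cA$-convex and $u$ is a continuous psh function on
a neighbourhood of $K$ in $M$, then $L=\{z\in K\mid u(z)\le c\}$ is
$\cA$-convex for every $c\in\R$.
\end{lem}

\begin{proof}
Points outside $K$ are separated from $K$ and hence from~$L$.
Let $p\in K-L$, and choose $V$ as in Lemma~\ref{oka-weil} inside the domain
of~$u$. Apply~(d) to $u\circ\pi$ on $\pi^{-1}(V)$ and restrict the resulting
function to~$V$. This gives $g\in\OO(V)$ with $|g(p)|>\|g\|_L$.
Any $f\in\cA(K)$ close enough to $g$ on $L\cup\{p\}$ separates $p$ from~$L$.
\end{proof}

\subsection{Inner parallel sets}
For a compact set $K\subset M$ and $\eps>0$, define
$$
\delta(z):=\dist\bigl(z,\C^N-\pi^{-1}(K)\bigr),\qquad
K_\eps:=\{z\in M\mid \delta(z)\ge\eps\}.
$$
The function $\delta$ is $1$-Lipschitz on $\C^N$, and the sets $K_\eps$ are
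compact subsets of $K$ that exhaust its interior in~$M$.

\begin{prop}
\label{parallel}
If $K$ is $\cA$-convex, then $-\log\delta$ is psh on the open set
$\{\delta>0\}\subseteq\C^N$ and every $K_\eps$ is $\cA$-convex.
\end{prop}

\begin{proof}
Let $V$ run through the relatively compact Stein open neighbourhoods of $K$
in $M$, and put $\delta_V=\dist(\cdot\,,\C^N-\pi^{-1}(V))$.
By Lemma~\ref{oka-weil}, the intersection of these neighbourhoods is $K$,
so
$$
\delta=\inf_V\delta_V.
$$
By~(c), each $-\log\delta_V$ is psh on $\pi^{-1}(V)\supset\{\delta>0\}$.
Their supremum $-\log\delta$ is continuous on $\{\delta>0\}$ and therefore
psh there. Moreover,
$$
K_\eps=\bigcap_V\,\{z\in K\mid -\log\delta_V(z)\le-\log\eps\},
$$
and each set on the right is $\cA$-convex by Lemma~\ref{cut}.
\end{proof}

\begin{rem}
It follows that the hull of a compact subset of the interior of $K$ lies in
some $K_\eps$, and hence in the interior of~$K$. For $C^1$ boundaries, this
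is~\cite[Lemma~5.8]{NRS}. In $\C^n$, the set $K_\eps$ is an intersection of
translates of $K$, so its convexity is a version of Izzo's argument.
\end{rem}

\section{Strictly pseudoconvex subdomains}

From now on, $\Omega\subset M$ is a domain with $C^1$ boundary $\Sigma$,
and its closure $K$ is compact and $\cA$-convex. Choose a $C^1$ function
$\rho$ on $M$ with $\Omega=\{\rho<0\}$, $\Sigma=\{\rho=0\}$, and
$d\rho\ne0$ on~$\Sigma$. Extend it to $W$ as $\rho\circ\pi$, keeping the
same letter. Then $\pi^{-1}(K)=\{\rho\le0\}$, and the unit vector field
$$
\nu:=\nabla\rho/|\nabla\rho|
$$
is defined and uniformly continuous on a small neighbourhood of $\Sigma$
in~$\C^N$. Since $\delta$ vanishes on $K$ exactly at the points of $\Sigma$,
the shells
$$
A_\eps:=\{z\in M\mid \eps\le\delta(z)\le3\eps\}
$$
lie in any given neighbourhood of $\Sigma$ once $\eps$ is small.

\subsection{Smoothing at one scale}
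Let $\chi\ge0$ be a smooth function on $\C^N$ with support in the unit ball
and with integral $1$ for the Lebesgue measure~$\lambda$.
For $0<\eps<1$ and $z\in\C^N$ with $\delta(z)>\eps^2$, put
\begin{equation}
\label{phi}
\phi_\eps(z):=\int\log\frac{2\eps}{\delta(z+\eps^2w)}\,\chi(w)\,d\lambda(w)
+\eps|z|^2.
\end{equation}
By Proposition~\ref{parallel}, this function is smooth and strictly psh on
$\{\delta>\eps^2\}$, which is a neighbourhood of~$K_\eps$.

\begin{lem}
\label{estimates}
As $\eps\to0$,
\begin{align}
\phi_\eps&=\log(2\eps/\delta)+O(\eps)
&&\text{uniformly on }K_\eps,\label{value}\\
\delta\,\nabla\phi_\eps&=\nu+o(1)
&&\text{uniformly on }A_\eps.\label{gradient}
\end{align}
\end{lem}

\begin{proof}
If $z\in K_\eps$ and $|y-z|\le\eps^2$, then
\begin{equation}
\label{ratio}
|\delta(y)/\delta(z)-1|\le\eps,
\end{equation}
which gives~\eqref{value}.

Now let $z\in A_\eps$, and let $y$ with $|y-z|\le\eps^2$ be a point where
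$\delta$ is differentiable. Choose a point $q$ nearest to $y$ in the closure
of $\C^N-\pi^{-1}(K)$. The $1$-Lipschitz function $\delta$ decreases with
unit speed along the segment from $y$ to $q$, so
$\nabla\delta(y)=-(q-y)/|q-y|$. The closed ball with centre $y$ and radius
$\delta(y)$ lies within $5\eps$ of~$z$, and hence in the domain of $\nu$ for
small~$\eps$. We have $\rho\le0$ on this ball and $\rho(q)=0$, so
$\nabla\rho(q)$ is a positive multiple of $q-y$. Thus
$\nabla\delta(y)=-\nu(q)$. By~\eqref{ratio} and the uniform continuity
of~$\nu$,
$$
\delta(z)\,\nabla(-\log\delta)(y)=\frac{\delta(z)}{\delta(y)}\,\nu(q)
=\nu(z)+o(1)
$$
uniformly in $z$ and~$y$. The function $-\log\delta$ is locally Lipschitz
on $\{\delta>0\}$, so it is differentiable almost everywhere and we may
differentiate~\eqref{phi} under the integral sign. Averaging the last
formula over $y$ gives~\eqref{gradient}, since the term $\eps|z|^2$
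contributes only $O(\eps^2)$.
\end{proof}

Using a partition of unity, choose a smooth compactly supported vector field
$X$ on $M$ with $X\rho>0$ on~$\Sigma$. By~\eqref{gradient}, there is
a constant $a>0$ such that, for all small $\eps$,
\begin{equation}
\label{transverse}
\delta\,\langle\nabla\phi_\eps,X\rangle\ge a\quad\text{on }A_\eps.
\end{equation}

\begin{prop}
\label{subdomain}
For all small $\eps$, the set
$$
\Omega_\eps:=\{z\in K_\eps\mid\phi_\eps(z)<0\}
$$
is open in $M$ and contains $K_{3\eps}$. Its boundary is a smooth strictly
pseudoconvex hypersurface in $A_\eps$, and its closure is an $\cA$-convex
subset of~$\Omega$.
\end{prop}

\begin{proof}
By~\eqref{value}, we have $\phi_\eps<0$ on $K_{3\eps}$ and $\phi_\eps>0$ at
the points of $M$ where $\delta=\eps$. Hence the compact set
$$
L=\{z\in K_\eps\mid\phi_\eps(z)\le0\}
$$
lies in the open subset $\{\delta>\eps\}$ of $M$, and the zeros of
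$\phi_\eps$ on $L$ lie in~$A_\eps$. At these zeros, the differential of the
strictly psh function $\phi_\eps|_M$ does not vanish,
by~\eqref{transverse}. So $\Omega_\eps$ is open with smooth strictly
pseudoconvex boundary, and its closure is $L\subset K_\eps\subset\Omega$.
Finally, $K_\eps$ is $\cA$-convex by Proposition~\ref{parallel}, and
therefore $L$ is $\cA$-convex by Lemma~\ref{cut}.
\end{proof}

\subsection{The isotopy}
It remains to move $\Omega$ onto $\Omega_\eps$ along the orbits of~$X$.

\begin{thm}
\label{main}
Let $M$ be a Stein manifold and $\Omega\subset M$ a domain with $C^1$
boundary whose closure is a holomorphically
{\rm (}meromorphically\/{\rm )} convex compact set. Then there is
a $C^1$ isotopy $\Psi_s:M\to M$, $s\in[0,1]$, with $\Psi_0=\mathrm{id}$,
such that $\Psi_1(\Omega)$ is a smoothly bounded strictly pseudoconvex
domain whose closure is contained in $\Omega$ and is holomorphically
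{\rm (}meromorphically\/{\rm )} convex. The isotopy can be chosen
arbitrarily $C^1$-close to the identity and supported in any given
neighbourhood of~$\p\Omega$.
\end{thm}

\begin{proof}
Let $e^{tX}$ be the flow of~$X$. By the inverse function theorem and the
compactness of $\Sigma$, for small $b>0$ the map $\Phi(p,t)=e^{tX}(p)$ is
a $C^1$ diffeomorphism of $\Sigma\times(-2b,2b)$ onto a neighbourhood of
$\Sigma$ in $M$, in which $\Omega$ corresponds to $\{t<0\}$.
Fix $b$ so small that this neighbourhood lies in the given one, and put
$T=\Phi(\Sigma\times(-b,b))$. For small $\eps$, the compact set
$K-T\subset\Omega$ lies in $K_{3\eps}\subset\Omega_\eps$. So $\Omega_\eps$
and $\Omega$ coincide outside~$T$.

Each orbit $t\mapsto\Phi(p,t)$, $-b\le t\le b$, starts in $\Omega_\eps$ and
lies outside its closure for $t\ge0$. By~\eqref{transverse}, it can meet
$\p\Omega_\eps$ only transversely and only on its way out. It therefore
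does so exactly once, at a time $h_\eps(p)\in(-b,0)$, and
$$
\Omega_\eps\cap T=\{\Phi(p,t)\mid p\in\Sigma,\ -b<t<h_\eps(p)\}.
$$
The function $h_\eps$ is $C^1$ by the implicit function theorem.

We claim that $h_\eps\to0$ in $C^1(\Sigma)$ as $\eps\to0$.
Uniform convergence follows from $\p\Omega_\eps\subset A_\eps$.
Let $\xi\in T_p\Sigma$ be a unit vector, and put $t=h_\eps(p)$ and
$z=\Phi(p,t)$. Differentiating the identity
$\phi_\eps(\Phi(p,h_\eps(p)))=0$ gives
$$
dh_\eps(\xi)=
-\frac{\bigl\langle\delta(z)\nabla\phi_\eps(z),\,d(e^{tX})_p\,\xi\bigr\rangle}
{\bigl\langle\delta(z)\nabla\phi_\eps(z),\,X(z)\bigr\rangle}.
$$
The denominator is at least $a$ by~\eqref{transverse}. By~\eqref{gradient},
the numerator tends to $\langle\nu(p),\xi\rangle=0$ uniformly in $p$
and~$\xi$. This proves the claim.

Fix a smooth function $\beta:\R\to[0,1]$ with compact support in $(-b,b)$
and $\beta(0)=1$. Let $\Psi_s$ be the identity outside $T$, and on $T$ set
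$$
\Psi_s\bigl(\Phi(p,t)\bigr):=\Phi\bigl(p,\,t+s\beta(t)h_\eps(p)\bigr).
$$
Once $\max|\beta'|\cdot\max|h_\eps|<1$, the map
$t\mapsto t+s\beta(t)h_\eps(p)$ is an increasing diffeomorphism of $(-b,b)$
equal to the identity off the support of~$\beta$. For $s=1$, it sends $0$
to $h_\eps(p)$. Thus $\Psi_s$ is a $C^1$ isotopy with
$\Psi_1(\Omega)=\Omega_\eps$; in particular, $\Omega_\eps$ is connected.
By the claim, $\Psi_s$ tends to the identity in $C^1$ as $\eps\to0$,
uniformly in~$s$. The remaining properties of $\Omega_\eps$ were established
in Proposition~\ref{subdomain}.
\end{proof}

\begin{proof}[Proof of Theorem\/~{\rm \ref{thmA}}]
Apply Theorem~\ref{main} to the interior of~$K$. In $\C^n$, holomorphic
convexity is polynomial convexity and meromorphic convexity is rational
convexity, see~\cite[\S 1]{BS}.
\end{proof}

\begin{rem}
For $M=\C^n$, one can also run the whole argument with $\cA(K)$ consisting
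of the polynomials, or of the rational functions regular on~$K$.
In the proof of Lemma~\ref{oka-weil}, take $\tau$ to be the denominator of
$f$ in lowest terms and use a single constant in place of the
sections~$\sigma_i$. Neither line bundles nor the retraction are then
needed.
\end{rem}

\end{document}
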